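\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ks}{\kappa^{\mathrm s}}
\newcommand{\kr}{\kappa^{\mathrm r}}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\jl}{\langle\lambda\rangle}
\let\eps\varepsilon

\begin{document}

\title[Sharp $L^p$ estimates for the wave equation]{Sharp $L^p$ estimates for the wave equation on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and of arbitrary rank. We prove that the propagator of the shifted wave equation acts on $L^p(X)$, $1<p<\infty$, with the critical loss of $(n-1)|1/p-1/2|$ derivatives and with norm comparable to $\exp(2|\rho|\,|1/p-1/2|\,|t|)$. Both the regularity and the growth in time are exact. This extends to every rank a theorem proved by Ionescu in rank one, and we obtain also the weak type estimate at $p=1$. The proof rests on a description of the wave kernel which is uniform in time. It yields moreover $L^p-L^q$ estimates with critical regularity, the exact exponential growth rate of the wave propagator on every locally symmetric space $\Gamma\backslash X$, local smoothing estimates with the optimal exponential rate, and critical estimates for the distinguished Laplacian.
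\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, the group $G$ being connected and semisimple with finite center. Denote by $n$ the dimension of $X$, by $l$ its rank, by $\rho$ the half-sum of positive roots and by $\Delta$ the Laplace--Beltrami operator. The shifted Laplacian $\Delta_\rho=-\Delta-|\rho|^2$ has spectrum $[0,\infty)$. With $D=\sqrt{\Delta_\rho}$, the solution of the shifted wave equation $\partial_t^2u+\Delta_\rho u=0$ with data $(f,g)$ is
\[
u(t)=\cos(tD)f+\frac{\sin (tD)}{D}\,g .
\]

We are concerned with the following problem: how many derivatives do these operators lose in $L^p(X)$, and how do their norms grow in time? Set
\[
s_p=(n-1)\Big|\frac1p-\frac12\Big|,\qquad \gamma_p=2|\rho|\,\Big|\frac1p-\frac12\Big| .
\]
At a fixed time the problem is local, and the loss is $s_p$. This is due to Peral \cite{Pe} and Miyachi \cite{Mi} in $\R^n$ and to Seeger, Sogge and Stein \cite{SSS} on manifolds; Tao \cite{Tao} added a weak type estimate at $p=1$. For fixed time results on symmetric spaces, see \cite{GM,CGM}. As for the growth, the theorem of Clerc and Stein \cite{CS} shows that it is at least $e^{\gamma_p|t|}$, however many derivatives one is ready to lose. In rank one, Ionescu proved that the two bounds are attained simultaneously:

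\begin{theorem*}[\cite{Io}]
Suppose that $l=1$ and $1<p<\infty$. Then
\[
\|u(t)\|_p\lesssim e^{\gamma_p|t|}\big(\|(1-\Delta)^{s_p/2}f\|_p+(1+|t|)\,\|(1-\Delta)^{(s_p-1)/2}g\|_p\big).
\]
\end{theorem*}

His proof uses expansions of spherical functions, which in higher rank degenerate on the walls of the Weyl chamber. To our knowledge, the theorem has remained without a counterpart in general rank. The study of large times has concentrated there on $L^p-L^q$ estimates with $p<2<q$, where the norms decay. For the non-shifted equation, these are due to Hassani \cite{Ha} and to Anker and Zhang \cite{AZ}. For the shifted one, Kuznetsova and Song \cite{KS} obtained the decay $|t|^{-\nu}$, where $\nu$ is the pseudo-dimension, with a loss of more than $n$ derivatives.

Our main result solves the problem in every rank. A version with general symbols is given in Theorem \ref{main}.

\begin{theorem*}[Theorem \ref{main}]
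Let $X$ be of any rank and $1<p<\infty$, $p\ne2$. Then for $|t|\ge1$
\[
\big\|(1-\Delta)^{-s_p/2}\cos(tD)\big\|_{p\to p}\asymp
\Big\|(1-\Delta)^{(1-s_p)/2}\,\frac{\sin(tD)}D\Big\|_{p\to p}\asymp e^{\gamma_p|t|}.
\]
For $p=1$, the same holds for the norms from $L^1(X)$ to $L^{1,\infty}(X)$.
\end{theorem*}

Note that the rank does not appear in the statement, although the volume of a ball of radius $t$ is of order $t^{(l-1)/2}e^{2|\rho|t}$. In Theorem \ref{LpLq} we obtain also $L^p-L^q$ estimates with the critical loss for all $1<p\le q<\infty$, including the decay $|t|^{-\nu}$ of \cite{KS}.

The method applies to the usual wave equation on any quotient of $X$, and shows that the exponential rate does not depend on the quotient:

\begin{theorem*}[Theorem \ref{quotient}]
Let $\Gamma\subset G$ be a discrete torsion-free subgroup and $1<p<\infty$, $p\neq2$. Then
\[
\lim_{t\to\infty}\frac1t\log\big\|(1-\Delta)^{-s_p/2}\cos(t\sqrt{-\Delta})\big\|_{L^p(\Gamma\backslash X)\to L^p(\Gamma\backslash X)}=\gamma_p .
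\]
If $\Gamma\backslash X$ is compact and $l=1$, the norm is comparable to $e^{\gamma_pt}$ for large $t$.
\end{theorem*}

For a compact quotient, $2|\rho|$ is the topological entropy of the geodesic flow \cite{Ma}. The best constant in the Seeger--Sogge--Stein inequality grows therefore at the rate of $|1/p-1/2|$ times the entropy.

Averaging in time saves derivatives, and we show that this costs nothing in the exponential rate. On real hyperbolic spaces, a result of this kind was obtained recently in \cite{LS}.

\begin{theorem*}[Theorem \ref{smoothing}]
Let $\frac{2(n+1)}{n-1}\le p<\infty$ and $\sigma>s_p-1/p$. Then for $T\ge0$
\[
\Big(\int_T^{T+1}\|\cos(tD)f\|_p^p\,dt\Big)^{1/p}\lesssim(1+T)^{(l-1)(\frac12-\frac1p)}e^{\gamma_pT}\,\|(1-\Delta)^{\sigma/2}f\|_p .
\]
\end{theorem*}

Finally, in Theorem \ref{dist} we prove that for the distinguished Laplacian the critical estimates hold with polynomial growth in time. In \cite{KS}, polynomial growth is obtained with a loss of more than $7(n-l)+2$ derivatives. On $ax+b$ groups the critical case was conjectured by M\"uller and Thiele \cite{MT}; it is settled for these groups and for Damek--Ricci spaces in \cite{WY1,WYZ}, see also \cite{WY2} for the weak type. We do not claim that the powers of $t$ or $T$ in Theorems \ref{quotient}, \ref{smoothing} and \ref{dist} are optimal.

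The proof avoids spherical functions at high frequency. Its starting point is that the $L^1$ norm of the wave kernel is carried by a narrow cone around the direction of $\rho$. Outside this cone, and in particular near the walls, one can afford any polynomial loss.

In Section \ref{sec-smooth} we obtain the exact growth in $L^1$ for very smooth data. We use Anker's method \cite{An}, which combines the support properties of the Abel transform with the Plancherel formula. We apply it to cells of unit size, so that no power of $t$ is lost.

In Section \ref{sec-kernel} we describe the kernel by means of the Hadamard parametrix. It was used on symmetric spaces in \cite{CGM3,AZ}, and the reduction to a Euclidean equation with a potential is taken from \cite{AZ}. The new point is that in the cone the error of the parametrix gains a factor $t^{-2}$. Since this is integrable, Duhamel's formula and Section \ref{sec-smooth} control the remainder with no loss in time.

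In Section \ref{sec-Lp} we factor the singular part of the propagator into pseudodifferential and averaging operators, following an idea of Tao \cite{Tao}. The main theorem follows by interpolation with $\bmo$, as in \cite{Io}. Sections \ref{sec-quot}--\ref{sec-dist} contain the applications.

\section{Notations and Preliminaries}

Implicit constants may depend on $G$, on the exponents and on finitely many seminorms of the symbols involved. They do not depend on $t$ unless this is stated. The letter $m$ denotes a nonnegative exponent which may change from line to line, and $p'$ is the conjugate exponent of $p$.

\subsection{Symmetric spaces}
Our reference is \cite{He}. Let $\mathfrak g=\mathfrak k\oplus\mfp$ be the Cartan decomposition and $\mfa\subset\mfp$ a maximal abelian subspace, identified with its dual. Let $\Sigma^+$ be the set of positive roots, with multiplicities $m_\alpha$, let $W$ be the Weyl group and $\mfa^+$ the positive chamber. The pseudo-dimension $\nu$ is $l$ plus twice the number of reduced positive roots. The Iwasawa group $S=AN$ is identified with $X$. We write $o$ for the origin and $x^+\in\overline{\mfa^+}$ for the Cartan component of $x\in X$. The map $x\mapsto x^+$ is $1$-Lipschitz, and $|x|:=d(o,x)=|x^+|$.

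We identify $X$ with $\mfp$ by the exponential map, and smooth $K$-invariant functions on $X$ or $\mfp$ with smooth $W$-invariant functions on $\mfa$. On such functions, $\Delta$ and the Euclidean Laplacian of $\mfp$ act by
\begin{equation}\label{radial}
\Delta=\Delta_\mfa+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial_\alpha,\qquad
\Delta_\mfp=\Delta_\mfa+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}{\alpha}\,\partial_\alpha .
\end{equation}
For a $K$-invariant function $F$ we write $F(x,y)=F(g^{-1}x)$, where $y=g\cdot o$. In polar coordinates $x=r\theta$, with $\theta$ in the unit sphere $\mathbb S$ of $\mfp$, the Riemannian measure is $J\,dr\,d\theta$, where
\[
J(x)=|x|^{n-1}j(x),\qquad j(x)=\prod_{\alpha\in\Sigma^+}\Big(\frac{\sinh\alpha(x^+)}{\alpha(x^+)}\Big)^{m_\alpha}.
\]
The deviation from the direction of $\rho$ is measured by the Lipschitz function
\[
\beta(x)=|x|-\rho(x^+)/|\rho|\ge0 .
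\]
Both $J(x,y)$ and $\beta(x,y)$ are symmetric in $x,y$. We fix an open cone $\mathcal C$ containing $\rho$ such that $\overline{\mathcal C}\setminus\{0\}\subset\mfa^+$. If $x^+\notin\mathcal C$, then $\beta(x)\gtrsim|x|$.

\begin{lemma}\label{volume}
Let $\tau>0$ and $m\ge0$. For $r\ge1$,
\[
\int_{\mathbb S}\big[(1+\beta)^mJ^\tau\big](r\theta)\,d\theta\asymp r^{(l-1)(\tau-\frac12)}e^{2\tau|\rho|r},
\qquad
\big[(1+\beta)^mJ^{1/2}\big](r\theta)\lesssim r^{\frac{l-1}2}e^{|\rho|r}.
\]
In particular, for $\tau=1/2$ the integral is comparable to $e^{|\rho|r}$.
\end{lemma}

\begin{proof}
If $x^+\in\mathcal C$, then $J\asymp r^{l-1}e^{2|\rho|(r-\beta)}$. Otherwise $J\le r^{n-1}e^{2|\rho|(r-\beta)}$ and $r\lesssim\beta$. This gives the second estimate. The measure $d\theta$ projects to a measure on the unit sphere of $\mfa^+$ whose density is bounded, and positive near $\rho/|\rho|$. Since $\beta=r(1-\cos\vartheta)$, where $\vartheta$ is the angle between $x^+$ and $\rho$, the first estimate follows by Laplace's method.
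\end{proof}

\begin{lemma}\label{regularity}
For every $k$ there is $k'$ such that for all $\phi\in C^\infty(\mfa)^W$ and $x\in X$ the covariant derivatives of $\phi$ on $X$ satisfy
\[
|\nabla^k\phi(x)|\lesssim\sup\{|\partial^\gamma\phi(H)|:\ |\gamma|\le k',\ |H-x^+|\le1\}.
\]
In particular, for $k\ge1$ we have $|\nabla^kj^{-1/2}|\lesssim j^{-1/2}$ and $|\nabla^k|x|^2|\lesssim1+|x|$ on $X$, and $|\nabla^k|x||\lesssim1$ for $|x|\ge2$.
\end{lemma}

\begin{proof}
The function $\partial_\alpha\phi$ vanishes on $\ker\alpha$. By Taylor's formula, the derivatives of $\coth\alpha\,\partial_\alpha\phi$ and of $\alpha^{-1}\partial_\alpha\phi$ at a point are therefore controlled by those of $\phi$ on any small ball of fixed radius around it. Iterating \eqref{radial}, we bound every $\Delta^i\phi$ on $B(x,1/2)$ by the right-hand side. Interior elliptic estimates, which are uniform in $x$ by homogeneity, give the first statement. For the others, apply it to $\log j-\log j(x)$ and to $|H|^2-|x|^2$.
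\end{proof}

\subsection{Spherical Fourier analysis}
The spherical transform of a $K$-invariant function $\kappa$ is the Euclidean Fourier transform of its Abel transform $\mathcal A\kappa$, a $W$-invariant function on $\mfa$. The kernel of $F(D)$ has spherical transform $F(|\lambda|)$. We use three known facts.

First, the Plancherel density is $O((1+|\lambda|)^{n-l})$, so that
\begin{equation}\label{plancherel}
\|\kappa\|_{L^2(X)}\lesssim\|\mathcal A\kappa\|_{H^{(n-l)/2}(\mfa)} .
\end{equation}

Second, let $C_Y$ be the convex hull of the orbit $W\cdot Y$, $Y\in\overline{\mfa^+}$. A $W$-invariant function supported in $C_Y$ is the Abel transform of a distribution supported in $\{x:x^+\in C_Y\}$. This form of the Paley--Wiener theorem is contained in \cite[Theorem 8.6]{Op}.

Third, if $1<p<\infty$ and $F$ is even, bounded and holomorphic near the strip $|\operatorname{Im}\lambda|\le\gamma_p$, then by \cite{CS}
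\begin{equation}\label{CS}
\|F(D)\|_{p\to p}\ge|F(i\gamma_p)| .
\end{equation}

\subsection{Symbols and wave operators}
We set $\jl=(1+|\rho|^2+\lambda^2)^{1/2}$, so that $\langle D\rangle^2=1-\Delta$. For $\eta\ge0$, let $\Sy^\mu_\eta$ be the space of functions $a$ which are smooth on the strip $|\operatorname{Im}\lambda|\le\eta$, holomorphic inside, and satisfy there $|a^{(k)}(\lambda)|\le C_k(1+|\lambda|)^{\mu-k}$ for all $k$. Write $a(\lambda)=\int\check a(s)e^{is\lambda}ds$. Let $\Sy_c^\mu$ be the space of $a\in\Sy_0^\mu$ such that $\check a$ is supported in $[-1,1]$. It is contained in every $\Sy^\mu_\eta$. We define
\[
W_a(t)=a(D)e^{itD}+a(-D)e^{-itD}=2\int\check a(s-t)\cos(sD)\,ds .
\]
Since $W_a(-t)=W_{a(-\,\cdot\,)}(t)$, it is enough to consider $t\ge0$. For $a\in\Sy_c^\mu$, the kernel of $W_a(t)$ is supported in the ball of radius $t+1$, by finite speed of propagation.

If $a\in\Sy_\eta^\mu$, then $\check a$ is smooth away from $0$, and its derivatives are $O(|s|^{-m}e^{-\eta|s|})$ at infinity for every $m$. Cutting $\check a$ by a partition of unity into pieces of unit length, we get
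\begin{equation}\label{pieces}
W_a(t)=\sum_{k\in\mathbb Z}W_{a_k}(t+k).
\end{equation}
Here $a_0\in\Sy_c^\mu$. For $k\neq0$, the function $a_k$ is in $\Sy_c^{\mu'}$ for every $\mu'$, with seminorms $O(|k|^{-m}e^{-\eta|k|})$ for every $m$.

The sine propagator is reduced to these operators by the identity
\begin{equation}\label{sine}
\jl^{1-z}\frac{\sin t\lambda}{\lambda}=\lambda\jl^{-1-z}\sin t\lambda+(1+|\rho|^2)\int_0^t\jl^{-1-z}\cos s\lambda\,ds .
\end{equation}

\subsection{The sharp maximal function}\label{sec-sharp}
For a locally integrable function $F$ on $X$, let $F_B$ be its mean over a ball $B$, and set
\[
F^\sharp(x)=\sup_{0<r\le1}\big(|F-F_{B(x,r)}|\big)_{B(x,r)}+|F|_{B(x,1)},\qquad\|F\|_{\bmo}=\|F^\sharp\|_\infty .
\]
By the local inequality of Fefferman and Stein \cite{FS}, for $2\le q<\infty$ and $r_0$ small we have $\|F\|_{L^q(B(x,r_0))}\lesssim\|F^\sharp\|_{L^q(B(x,1))}$. By the maximal theorem, $\|F^\sharp\|_{L^2(B(x,1))}\lesssim\|F\|_{L^2(B(x,2))}$. Integrating in $x$, we get $\|F\|_q\lesssim\|F^\sharp\|_q$ and $\|F^\sharp\|_2\lesssim\|F\|_2$. This is valid on $X$, on $X$ with a weight whose logarithm is Lipschitz, and on any quotient $\Gamma\backslash X$, if we regard its functions as $\Gamma$-invariant functions on $X$. The constants do not depend on $\Gamma$.

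In each of these settings, Stein's interpolation theorem applied to a linearization of $F^\sharp$ gives the following, as in \cite{FS}. Let $T_\zeta$, $0\le\operatorname{Re}\zeta\le1$, be an analytic family of bounded operators on $L^2$, of admissible growth, and let $r\in\{1,\infty\}$. Suppose that
\[
\|T_{i\tau}\|_{2\to2}\le A_0e^{C|\tau|},\qquad\|T_{1+i\tau}\|_{L^r\to\bmo}\le A_1e^{C|\tau|}.
\]
Then for $0<\theta<1$
\begin{equation}\label{interp}
\|T_\theta\|_{p\to q}\lesssim A_0^{1-\theta}A_1^\theta,\qquad\frac1q=\frac{1-\theta}2,\quad\frac1p=\frac1q+\frac\theta r .
\end{equation}

We call \emph{standard} a left-invariant pseudodifferential operator of order $0$ on $S$ whose kernel is supported in $\{d(x,y)\le1\}$. By the local Calder\'on--Zygmund theory, such an operator maps $L^1$ to $L^{1,\infty}$ and $L^\infty$ to $\bmo$; see \cite{Tay}.

\section{$L^1$ estimates for smooth data}\label{sec-smooth}

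\begin{lemma}\label{abel}
If the function $g=\mathcal A\kappa$ is of class $C^n$ and compactly supported, then
\[
\|\kappa\|_1\lesssim\int_{\mfa^+}e^{\rho(Y)}\,\|g\|_{C^n(B(Y,1))}\,dY .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth radial function on $\mfa$ with integral $1$, supported in the unit ball. Then $g=\int_{\mfa^+}g_Y\,dY$, where $g_Y=g\sum_{w\in W}\phi(\cdot-wY)$. Set $\kappa_Y=\mathcal A^{-1}g_Y$. By \eqref{plancherel}, $\|\kappa_Y\|_2\lesssim\|g\|_{C^n(B(Y,1))}$.

Fix $Y_0\in\mfa^+$ such that $C_{Y_0}$ contains the unit ball. Then $g_Y$ is supported in $C_Y+C_{Y_0}=C_{Y+Y_0}$, hence $\kappa_Y$ is supported in $\{x:x^+\in C_{Y+Y_0}\}$. The points of $C_{Y+Y_0}$ have the form $Y+Y_0-Z$, with $Z$ in the cone generated by the positive roots, and on this cone $\rho(Z)\gtrsim|Z|$. The support of $\kappa_Y$ has therefore volume at most
\[
C\int_{C_{Y+Y_0}}e^{2\rho(H)}dH\lesssim e^{2\rho(Y)} .
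\]
By the Cauchy--Schwarz inequality, $\|\kappa_Y\|_1\lesssim e^{\rho(Y)}\|\kappa_Y\|_2$. It remains to integrate in $Y$.
\end{proof}

\begin{proposition}\label{smooth}
There is an integer $M_0$ such that
\[
\big\|(1-\Delta)^{-M_0}\cos(tD)\big\|_{1\to1}+\Big\|(1-\Delta)^{-M_0}\frac{\sin(tD)}D\Big\|_{1\to1}\lesssim e^{|\rho||t|}.
\]
\end{proposition}

\begin{proof}
The second estimate follows from the first by integration in $t$. By \eqref{pieces}, it suffices to prove that $\|W_a(t)\|_{1\to1}\lesssim e^{|\rho|t}$ for $a\in\Sy_c^{-2M_0}$ and $t\ge0$.

The Abel transform $g_t$ of the kernel of $W_a(t)$ solves the Euclidean wave equation on $\mfa$. Its Cauchy data at $t=0$ are supported in the unit ball, and have any prescribed number of bounded derivatives if $M_0$ is large. Thus $g_t$ is supported in $\{|Y|\le t+1\}$, and $\|g_t\|_{C^n}\lesssim(1+t)^{-(l-1)/2}$ by the Euclidean dispersive estimate. Since
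\[
\int_{|Y|\le t+2}e^{\rho(Y)}dY\lesssim(1+t)^{(l-1)/2}e^{|\rho|t},
\]
the statement follows from Lemma \ref{abel}.
\end{proof}

\section{Global description of the wave kernel}\label{sec-kernel}

Fix $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Fix also a smooth function $b_0$ on $\R$ equal to $(2\pi)^{-(n+1)/2}(i\lambda)^{(n-1)/2}$ for $|\lambda|\ge1$.

\begin{theorem}\label{kernel}
Let $\mu\in\R$ and $M\in\mathbb N$. There are an exponent $m$ and functions $b_t(x,\lambda)$, $t\ge10$, which are $K$-invariant in $x$ and supported in $\{||x|-t|\le3\}$, with the following property. For every $a\in\Sy_c^\mu$, the kernel of $W_a(t)$ is $\ks_t+\kr_t$, where
\[
\ks_t(x)=J(x)^{-1/2}\int_{\R}e^{i\lambda(t-|x|)}a(\lambda)\big[\chi(|x|-t)\,b_0(\lambda)+b_t(x,\lambda)\big]d\lambda ,
\]
and:
\begin{enumerate}
\item for all $h,k\ge0$,
\[
|\nabla_x^h\partial_\lambda^kb_t(x,\lambda)|\lesssim(1+\beta(x))^m\jl^{\frac{n-3}2-k};
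\]
\item $\kr_t$ is supported in $\{|x|\le t+3\}$, and for $0\le h\le M$
\[
\|\Delta^h\kr_t\|_1\lesssim e^{|\rho|t},\qquad\|\Delta^h\kr_t\|_2\lesssim t^m .
\]
\end{enumerate}
\end{theorem}

\subsection{Some Lemmas}
We say that $\phi\in C^\infty(\mfa)^W$ is \emph{of type $-k$} if $\phi$ and all its derivatives are bounded on $\mfa$ and, for every $\gamma$,
\[
|\partial^\gamma\phi(H)|\lesssim(1+|H|)^{-k-|\gamma|},\qquad H\in\mathcal C .
\]
Recall that $1+\beta(x)\gtrsim1+|x|$ if $x^+\notin\mathcal C$, and note that $t\le(1+|x|)(1+|t-|x||)$. By Lemma \ref{regularity}, a function of type $-k$ satisfies therefore, for all $h\ge0$ and $t\ge1$,
\begin{equation}\label{type}
|\nabla^h\phi(x)|\lesssim t^{-k}(1+\beta(x))^k(1+|t-|x||)^k,\qquad x\in X .
\end{equation}

\begin{lemma}\label{potential}
On $K$-invariant distributions, $j^{1/2}\Delta_\rho\,j^{-1/2}=-\Delta_\mfp+\omega$, where $\omega$ is of type $-2$.
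\end{lemma}

\begin{proof}
Set $f=\frac12\log j$. By \eqref{radial}, $\Delta=\Delta_\mfp+2\nabla f\cdot\nabla$. This gives the identity, with
\[
\omega=\Delta_\mfp f+|\nabla f|^2-|\rho|^2 .
\]
All derivatives of $f$ of positive order are bounded on $\mfa$. By the first two sentences of the proof of Lemma \ref{regularity}, $\omega$ is bounded with its derivatives.

Let $v(H)=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha/\alpha(H)$. We compute at infinity in $\mathcal C$, modulo functions which decay exponentially with all their derivatives. Then $\nabla f=\rho-v$, and
\[
\Delta_\mfp f=\Delta_\mfa f+2v\cdot\nabla f=-\operatorname{div}v+2v\cdot\rho-2|v|^2,\qquad
|\nabla f|^2-|\rho|^2=-2v\cdot\rho+|v|^2 .
\]
The terms of degree $-1$ cancel, and $\omega=-\operatorname{div}v-|v|^2$ is homogeneous of degree $-2$.
\end{proof}

Define the Hadamard coefficients by $U_0=1$ and
\[
V_k=(\Delta_\mfp-\omega)U_k,\qquad U_{k+1}(H)=\int_0^1s^kV_k(sH)\,ds .
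\]
They satisfy $(k+1+x\cdot\nabla)U_{k+1}=V_k$ on $\mfp$.

\begin{lemma}\label{coefficients}
The function $U_k$ is of type $-k$, and $V_k$ is of type $-k-2$.
\end{lemma}

\begin{proof}
The operator $\Delta_\mfp$ preserves the class of $W$-invariant functions with bounded derivatives. At infinity in $\mathcal C$, the functions $1/\alpha$ are symbols of order $-1$. Hence, if $U_k$ is of type $-k$, then $V_k$ is of type $-k-2$. It follows that $U_{k+1}$ has bounded derivatives, and for $H\in\mathcal C$
\[
|\partial^\gamma U_{k+1}(H)|\lesssim\int_0^1s^{k+|\gamma|}(1+s|H|)^{-k-2-|\gamma|}ds\lesssim(1+|H|)^{-k-1-|\gamma|}.\qedhere
\]
\end{proof}

The regular terms will be majorized by the functions
\[
\Theta_t(x)=t^{-\frac{n-1}2}j(x)^{-1/2}(1+\beta(x))^m(1+t-|x|)^m\,\mathbf 1_{\{|x|\le t\}},\qquad t\ge1 .
\]
Since $t^{-(n-1)/2}j^{-1/2}J\le J^{1/2}$ for $|x|\le t$, Lemma \ref{volume} gives, for every $m$,
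\begin{equation}\label{Theta}
\|\Theta_t\|_1\lesssim\int_0^t(1+t-r)^me^{|\rho|r}dr\lesssim e^{|\rho|t}.
\end{equation}
Moreover, $\|\Theta_t\|_2$ grows polynomially, because $j^{-1}dx$ is the Lebesgue measure of $\mfp$.

\subsection{Proof of Theorem \ref{kernel}}
Let $\chi_+^\sigma(u)=u_+^\sigma/\Gamma(\sigma+1)$, continued analytically in $\sigma$. Consider the Riesz distributions on $\R\times\mfp$, supported in the forward light cone:
\[
E_k(t,x)=\frac{\pi^{(1-n)/2}}{2\cdot4^k}\,\chi_+^{k-\frac{n-1}2}(t^2-|x|^2).
\]
With $\Box=\partial_t^2-\Delta_\mfp$, they satisfy $\Box E_0=\delta$, and for $k\ge1$ we have $\Box E_k=kE_{k-1}$ and $-2\nabla E_k=xE_{k-1}$ \cite[Section 17.4]{Ho}. The equations for $U_k$ give
\[
(\Box+\omega)\sum_{k=0}^NU_kE_k=\delta-V_NE_N .
\]
Let $\mathcal E(t)$ be the kernel of $D^{-1}\sin(tD)$ for $t>0$, and $0$ for $t<0$. By Lemma \ref{potential} and Duhamel's formula,
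\[
\mathcal E=j^{-1/2}\sum_{k=0}^NU_kE_k+\mathcal R,\qquad
\mathcal R(t)=\int_0^t\frac{\sin((t-s)D)}D\,F(s)\,ds,
\]
where $F=j^{-1/2}V_NE_N$. We choose $N$ large in terms of $\mu$ and $M$. The kernel of $W_a(t)$ is then
\begin{equation}\label{expansion}
j(x)^{-1/2}\sum_{k=0}^NU_k(x)\Phi_k(|x|)+2\int\check a(s-t)\,\partial_s\mathcal R(s)\,ds,
\end{equation}
with $\Phi_k=2\int\check a(s-t)\,\partial_sE_k(s)\,ds$.

\smallskip\noindent\textbf{The remainder.}
Consider derivatives in $(s,x)$ of order less than $N-(n-1)/2$. For $s\le1$, those of $F$ are bounded. For $s\ge1$, by Lemma \ref{regularity}, those of $E_N$ are
\[
O\big(s^{N-\frac{n-1}2}(1+s-|x|)^N\big),\qquad |x|\le s .
\]
Since $V_N$ is of type $-N-2$, it follows from \eqref{type} that those of $F$ are $O(s^{-2}\Theta_s)$. Time derivatives of $\mathcal R$ can be put on $F$, since $F$ vanishes for $s\le0$. By Proposition \ref{smooth} and \eqref{Theta}, for any given $h,k$ and for $N$ large,
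\[
\|\partial_t^k\Delta^h\mathcal R(t)\|_1\lesssim\int_0^te^{|\rho|(t-s)}(1+s)^{-2}e^{|\rho|s}ds\lesssim e^{|\rho|t}.
\]
The corresponding $L^2$ norms grow polynomially, because $\|D^{-1}\sin(sD)\|_{2\to2}\le s$. The distribution $\check a$ has compact support, and its order is bounded in terms of $\mu$. The last term in \eqref{expansion} therefore satisfies (2).

\smallskip\noindent\textbf{The interior of the cone.}
Set $\sigma=k-(n+1)/2$, so that $\partial_sE_k$ is a multiple of $s\,\chi_+^\sigma(s^2-|x|^2)$. The function $(1-\chi(|x|-t))\Phi_k(|x|)$ is supported in $\{|x|\le t-2\}$. There $s-|x|\ge1$ whenever $|s-t|\le1$, so this function and its derivatives are $O(t^{k-(n-1)/2}(t-|x|)^k)$. Since $U_k$ is of type $-k$, its product with $j^{-1/2}U_k$ is $O(\Theta_t)$ together with all derivatives. These terms satisfy (2) as well, and we include them in $\kr_t$.

\smallskip\noindent\textbf{The singular part.}
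Let $|r-t|\le3$, and substitute $s=r+u$ in $\Phi_k(r)$. Only $|u|\le4$ contributes, so we can insert a function $\eta\in C_c^\infty(-6,6)$ equal to $1$ on $[-5,5]$. As $\chi_+^\sigma(s^2-r^2)=(2r+u)^\sigma\chi_+^\sigma(u)$, we obtain
\[
\Phi_k(r)=\frac{(2\pi)^{-\frac{n+1}2}}{2^k}\,r^{k-\frac{n-1}2}\int e^{i\lambda(t-r)}a(\lambda)\,G_k(r,\lambda)\,d\lambda,
\]
where
\[
G_k(r,\lambda)=\int e^{-i\lambda u}\,\eta(u)\Big(1+\frac ur\Big)\Big(1+\frac u{2r}\Big)^\sigma\chi_+^\sigma(u)\,du .
\]
Together with its derivatives in $r$, the function $G_k$ is a symbol of order $-\sigma-1=(n-1)/2-k$, uniformly in $r\ge7$. For $|\lambda|\geq1$ it equals $(i\lambda)^{-\sigma-1}$ modulo a symbol of one order less. We define $b_t$ by
\[
\chi(|x|-t)b_0(\lambda)+b_t(x,\lambda)=(2\pi)^{-\frac{n+1}2}\chi(|x|-t)\sum_{k=0}^N2^{-k}|x|^kU_k(x)\,G_k(|x|,\lambda).
\]
By \eqref{type} and Lemma \ref{regularity}, $|x|^kU_k$ and its derivatives are $O((1+\beta)^k)$ on the support of $\chi(|x|-t)$. This proves (1). \qed

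\section{$L^p$ estimates for the Laplace--Beltrami operator}\label{sec-Lp}

Let $\Ks_t$ be the operator with kernel $\ks_t(x,y)$. In the next lemma, $d$, $J$ and $\beta$ are evaluated at $(x,y)$. We set $v_0=\delta$, the Dirac mass on $\R$, and $v_1=\chi\cdot\mathbf 1_{(0,\infty)}$.

\begin{lemma}\label{factor}
Let $\epsilon\in\{0,1\}$, $a\in\Sy_c^{-(n-1)/2-\epsilon}$ and $t\ge10$. Then
\[
\Ks_t=\sum_kP_kA_k+R .
\]
The sum is finite, the $P_k$ are standard operators independent of $t$, and the kernels of $A_k$ and $R$ satisfy
\[
|A_k|\le J^{-1/2}|v_\epsilon(t-d)|,\qquad
|R|\lesssim J^{-1/2}(1+\beta)^m\big(1+|\log|t-d||\big)^{1-\epsilon}\mathbf 1_{\{|t-d|\le4\}} .
\]
\end{lemma}

\begin{proof}
An orthonormal frame of left-invariant vector fields on $S$ identifies all cotangent spaces with $\R^n$. Let $\xi(x,y)$ be the differential of $d(\cdot,y)$ at $x$; it is a unit vector. Choose a finite smooth partition of unity $(\chi_k)$ on the unit sphere, such that no support of $\chi_k$ meets its own opposite. Because of this condition, there are symbols $p_k$ of order $0$ on $\R^n$ with
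\[
p_k(-\lambda\theta)=2\pi(i\lambda)^\epsilon a(\lambda)b_0(\lambda),\qquad\theta\in\operatorname{supp}\chi_k,\quad\lambda\in\R,\ |\lambda|\ge1 .
\]
Let $P_k$ be a standard operator with principal symbol $p_k$, and set
\[
A_k(x,y)=\chi_k(\xi)\,J^{-1/2}v_\epsilon(t-d)=\frac1{2\pi}\int e^{i\lambda(t-d)}\chi_k(\xi)\,J^{-1/2}\,\widehat v_\epsilon(\lambda)\,d\lambda .
\]
At infinity, $\widehat v_\epsilon(\lambda)=(i\lambda)^{-\epsilon}$ modulo a rapidly decreasing function.

Recall that if $\phi$ is real without critical points and $u$ is smooth, then
\[
e^{i\lambda\phi}P_k(e^{-i\lambda\phi}u)-p_k(-\lambda\nabla\phi)\,u
\]
is a symbol of order $-1$ in $\lambda$ (cf. \cite[Theorem 18.2.12]{Ho}). We apply this in the variable $x$, near a point $x_0$ with $|d(x_0,y)-t|\le4$. By left invariance we can assume $x_0=o$. By Lemma \ref{regularity}, the functions $d(\cdot,y)-d(x_0,y)$, $\xi(\cdot,y)$ and $J(x_0,y)^{1/2}J(\cdot,y)^{-1/2}$ remain in a bounded subset of $C^\infty(B(x_0,2))$, so the estimates are uniform in $x_0,y,t$.

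Thus the kernel of $\sum_kP_kA_k$ is supported in $\{|t-d|\le4\}$, and equals there
\[
J^{-1/2}\int e^{i\lambda(t-d)}\big[a(\lambda)b_0(\lambda)+r(x,y,\lambda)\big]d\lambda,
\]
where $r$ is a symbol of order $-1-\epsilon$ in $\lambda$, uniformly. Compare this with Theorem \ref{kernel}. The Fourier transform of $ab_0$ is bounded where $\chi\ne1$. The Fourier transform of a symbol of order $-1$ has at most a logarithmic singularity, and that of a symbol of order $-2$ is bounded. This gives the estimate of $R$.
\end{proof}

\begin{proposition}\label{endpoint}
Let $a\in\Sy^\mu_{|\rho|}$ and $t\in\R$.
\begin{enumerate}
\item If $\mu<-(n-1)/2$, then $W_a(t)$ has norm $O(e^{|\rho||t|})$ on $L^1(X)$ and on $L^\infty(X)$.
\item If $\mu=-(n-1)/2$, then $W_a(t)$ has norm $O(e^{|\rho||t|})$ from $L^1(X)$ to $L^{1,\infty}(X)$ and from $L^\infty(X)$ to $\bmo$.
\end{enumerate}
\end{proposition}

\begin{proof}
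By \eqref{pieces}, we can assume that $a\in\Sy^\mu_c$; in the proof of (2), the terms with $k\ne0$ are covered by (1).

For $0\le t\le10$, the kernel of $W_a(t)$ is supported in $\{d\le11\}$. Locally and uniformly in $t$, the operator is a sum of Fourier integral operators of order $\mu$ associated with canonical graphs. The weak type estimate is then the theorem of \cite{Tao}, and the other estimates are proved in \cite{SSS}.

Let $t\ge10$. By Theorem \ref{kernel}, $\|\kr_t\|_1\lesssim e^{|\rho|t}$. In case (1), for some $\eps>0$,
\[
|\ks_t(x)|\lesssim J^{-1/2}(1+\beta)^m\,|t-|x||^{\eps-1}\,\mathbf 1_{\{|t-|x||\le3\}},
\]
and $\|\ks_t\|_1\lesssim e^{|\rho|t}$ by Lemma \ref{volume}. In case (2), apply Lemma \ref{factor} with $\epsilon=0$. The kernels of $A_k$ and $R$ are dominated by symmetric $G$-invariant kernels, of total mass $O(e^{|\rho|t})$ by Lemma \ref{volume}. Hence these operators have norms $O(e^{|\rho|t})$ on $L^1$ and on $L^\infty$. It remains to use the boundedness of standard operators.
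\end{proof}

\begin{theorem}\label{main}
Let $1<p<\infty$ and $a\in\Sy_{\gamma_p}^{-s_p}$. Then
\begin{equation}\label{main-est}
\|W_a(t)\|_{p\to p}\lesssim e^{\gamma_p|t|},\qquad t\in\R .
\end{equation}
If $p\ne2$, the norms on $L^p(X)$ of the operators
\[
(1-\Delta)^{-s_p/2}\cos(tD),\qquad(1-\Delta)^{(1-s_p)/2}\,\frac{\sin(tD)}D
\]
are $O(e^{\gamma_p|t|})$ for all $t$, and are comparable to $e^{\gamma_p|t|}$ for $|t|\ge1$. For $p=1$, the same is true of their norms from $L^1(X)$ to $L^{1,\infty}(X)$.
\end{theorem}

\begin{proof}
The case $p=2$ of \eqref{main-est} follows from the spectral theorem. By duality we can assume that $p>2$, and by \eqref{pieces} that $a\in\Sy_c^{-s_p}$. Set
\[
T_\zeta=W_{a_\zeta}(t),\qquad a_\zeta(\lambda)=a(\lambda)\jl^{s_p-\zeta(n-1)/2}.
\]
For $\operatorname{Re}\zeta=0$, these operators are bounded on $L^2$ uniformly in $t$. For $\operatorname{Re}\zeta=1$, we have $a_\zeta\in\Sy_{|\rho|}^{-(n-1)/2}$ with seminorms $O(e^{C|\operatorname{Im}\zeta|})$, and Proposition \ref{endpoint}(2) applies. Now \eqref{interp} with $r=\infty$ and $\theta=1-2/p$ gives \eqref{main-est}, since $a_\theta=a$ and $\theta|\rho|=\gamma_p$.

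The upper bound for the cosine is a particular case of \eqref{main-est}, or of Proposition \ref{endpoint}(2) if $p=1$. The one for the sine follows from \eqref{sine} and $\gamma_p>0$; if $p=1$, the integral term is bounded on $L^1$ by Proposition \ref{endpoint}(1).

For $1<p<\infty$, the lower bounds follow from \eqref{CS}. For $p=1$, fix $1<p_1<p_2<2$. The $L^{p_1}$ norm of our operators is $\gtrsim e^{\gamma_{p_1}|t|}$, and their $L^{p_2}$ norm is $O(e^{\gamma_{p_2}|t|})$. As $\gamma_p$ is affine in $1/p$ on $[1,2]$, the Marcinkiewicz theorem forces the weak type norm to be $\gtrsim e^{|\rho||t|}$.
\end{proof}

We turn to $p\le q$. The critical exponent is the Euclidean one, as it must be for local reasons:
\[
s(p,q)=\max\Big(\frac np-\frac1q,\ \frac n{q'}-\frac1{p'}\Big)-\frac{n-1}2 .
\]

\begin{theorem}\label{LpLq}
Let $1<p\le q<\infty$ and $|t|\ge10$. Then
\[
\big\|(1-\Delta)^{-s(p,q)/2}\cos(tD)\big\|_{p\to q}\lesssim
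\begin{cases}
e^{\gamma_q|t|},&q\le2;\\
e^{\gamma_p|t|},&p\ge2;\\
|t|^{-\nu},&p<2<q .
\end{cases}
\]
In the last case, $\cos(tD)$ can be replaced by $e^{itD}$.
\end{theorem}

\begin{proof}
We can assume that $t>0$ and, by duality, that $q\le p'$. If $q\le2$, then $s(p,q)=s_q+n(1/p-1/q)$, and we combine Theorem \ref{main} with the Sobolev embedding. If $q>2$, the Sobolev embedding reduces the problem to the case $q=p'$, in which $s:=s(p,p')=(n+1)(1/p-1/2)$.

By \cite[Theorem 5.2]{KS}, for $\psi$ smooth on $[0,\infty)$ and $k=\nu$,
\begin{equation}\label{KS}
\|\psi(D)e^{\pm itD}\|_{p\to p'}\lesssim t^{-k}\max_{h\le k}\int_0^\infty|\psi^{(h)}(r)|(1+r)^{n-1}dr .
\end{equation}
The proof is by integration by parts in $r$ \cite[Section 4.2]{KS}. If $\psi$ vanishes near $0$, there are no boundary terms and \eqref{KS} holds for every $k$.

Choose $a\in\Sy_c^{-s}$ which agrees, modulo Schwartz functions, with $\jl^{-s}$ near $+\infty$ and with $0$ near $-\infty$. By \eqref{KS}, the operator $(1-\Delta)^{-s/2}e^{itD}-W_a(t)$ has norm $O(t^{-\nu})$. Let $\mathcal H=\exp(-t^{-2A}\Delta_\rho)$, with $A$ to be chosen. Cut the symbol of $W_a(t)\mathcal H$ smoothly at frequency $1$ and apply \eqref{KS} to both parts. The norm is $O(t^{-\nu}+t^{An-k})$ for every $k$, hence $O(t^{-\nu})$.

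It remains to estimate $W_a(t)(1-\mathcal H)$. We include it in the family
\[
T_\zeta=W_{a_\zeta}(t)(1-\mathcal H),\qquad a_\zeta=a\,\jl^{s-\zeta(n+1)/2}.
\]
For $\operatorname{Re}\zeta=0$ it is bounded on $L^2$, uniformly in $t$ and $A$. For $\operatorname{Re}\zeta=1$, by \eqref{pieces} and Theorem \ref{kernel}, $W_{a_\zeta}(t)$ is the sum of $\Ks_t$ and of an operator whose kernel $\kappa$ satisfies $\|(1-\Delta)^{n+1}\kappa\|_2\lesssim t^m$. Then
\[
\|(1-\mathcal H)\kappa\|_\infty\lesssim\|(1-\Delta)^n(1-\mathcal H)\kappa\|_2\lesssim t^{m-2A}.
\]
Since $J(x)\gtrsim e^{c|x|}$ for large $|x|$, Lemma \ref{factor} with $\epsilon=1$ shows that $\Ks_t$ has norm $O(e^{-c't})$ from $L^1$ to $\bmo$. The operator $\mathcal H$ is uniformly bounded on $L^1$. By \eqref{interp} with $r=1$ and $\theta=2/p-1$, the norm of $W_a(t)(1-\mathcal H)$ is $O(t^{\theta(m-2A)})$. This is $O(t^{-\nu})$ for $A$ large.
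\end{proof}

\section{Locally symmetric spaces}\label{sec-quot}

Let $\Gamma\subset G$ be discrete and torsion-free, and set $Z=\Gamma\backslash X$. On $Z$ the shifted Laplacian need not be positive, and we consider the usual wave equation. By duality, it is enough to treat $p<2$.

\begin{theorem}\label{quotient}
Let $1<p<2$, and let $\mathcal N(t)$ be the norm of $(1-\Delta)^{-s_p/2}\cos(t\sqrt{-\Delta})$ on $L^p(Z)$. Then for $t\ge10$
\[
t^{-\frac{l-1}{2p'}}e^{\gamma_pt}\lesssim\mathcal N(t)\lesssim t^{\frac12(\frac1p-\frac12)}e^{\gamma_pt},
\]
with constants independent of $\Gamma$. If $Z$ is compact, then $\mathcal N(t)\le C_Z\,e^{\gamma_pt}$.
\end{theorem}

\begin{proof}
On $X$ we have the classical transmutation formula
\[
\cos(t\sqrt{-\Delta})=\cos(tD)-Q_t,\qquad Q_t=\int_0^tq_t(s)\cos(sD)\,ds,
\]
where $q_t(s)=|\rho|\,t\,(t^2-s^2)^{-1/2}\mathcal J_1\big(|\rho|\sqrt{t^2-s^2}\big)$ and $\mathcal J_1$ is the Bessel function. We have $|q_t(s)|\lesssim t^{1/4}(t-s)^{-3/4}$ and $|q_t|+|q_t'|\lesssim t^2$. Integration by parts gives also
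\begin{equation}\label{Q}
Q_t=q_t(t)\,\frac{\sin(tD)}D-\int_0^tq_t'(s)\,\frac{\sin(sD)}D\,ds .
\end{equation}

\smallskip\noindent\textbf{Upper bounds.}
Set $B_\zeta=(1-\Delta)^{-\zeta(n-1)/4}$ and $T_\zeta=B_\zeta\cos(t\sqrt{-\Delta})$. For $\operatorname{Re}\zeta=0$, this is a contraction of $L^2(Z)$. Let $\operatorname{Re}\zeta=1$. The operator $T_\zeta$ commutes with lifting bounded functions from $Z$ to $X$. By Proposition \ref{endpoint}(2), its norm from $L^\infty$ to $\bmo$ is at most a constant times
\[
e^{|\rho|t}+t^{1/4}\int_0^t(t-s)^{-3/4}e^{|\rho|s}ds\lesssim t^{1/4}e^{|\rho|t}.
\]
The upper bound follows from \eqref{interp} and duality.

If $Z$ is compact, we remove the factor $t^{1/4}$. With $\mathcal H=\exp(t^{-8}\Delta)$, write
\[
T_\zeta=T_\zeta\mathcal H+B_\zeta\cos(tD)(1-\mathcal H)-B_\zeta Q_t(1-\mathcal H).
\]
The first term maps $L^2(Z)$, hence $L^\infty(Z)$, to $L^\infty(Z)$ with norm $O(t^{2n})$. The second one is estimated by Proposition \ref{endpoint}(2). By \eqref{Q}, \eqref{sine} and Proposition \ref{endpoint}(1), the norm of $(1-\Delta)^{1/4}B_\zeta Q_t$ on $L^\infty$ is $O(t^2e^{|\rho|t})$. That of $(1-\Delta)^{-1/4}(1-\mathcal H)$ is $O(t^{-2})$, because $e^{s\Delta}$ is a contraction semigroup. All three terms are thus $O(e^{|\rho|t})$ from $L^\infty(Z)$ to $\bmo$.

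\smallskip\noindent\textbf{Lower bound.}
We fix $t$ and let the frequency $\Lambda$ tend to infinity; error terms may depend on $t$ and $\Gamma$. Choose an even function $\phi\neq0$ with $\check\phi\in C_c^\infty(-1,1)$, and let $g_\Lambda$ be the kernel of $\phi(D/\Lambda)$ on $X$. It is supported in $B(o,1/\Lambda)$, so for large $\Lambda$ it can be regarded as a function on $Z$. By the Plancherel formula and H\"older's inequality,
\begin{equation}\label{data}
\|(1-\Delta)^{s/2}g_\Lambda\|_p\lesssim\Lambda^{s+n/p'}
\end{equation}
for even integers $s\ge0$. By the moment inequality for contraction semigroups, this holds for all $s\geq0$, both on $X$ and on $Z$.

Set $u_\Lambda=\cos(t\sqrt{-\Delta})g_\Lambda$ on $X$, and $\varkappa=s_p+n/p'=(n+1)/2-1/p$. By \eqref{Q}, \eqref{data} and Theorem \ref{main}, $\|Q_tg_\Lambda\|_p=o(\Lambda^\varkappa)$. To $\cos(tD)g_\Lambda$ we apply Theorem \ref{kernel} with $a=\frac12\phi(\cdot/\Lambda)$, a bounded family in $\Sy_c^0$. The part $\kr_t$ remains bounded in $L^p$. A dyadic decomposition in $\lambda$ shows that $b_t$ contributes $O(\Lambda^{\varkappa-1}+\log\Lambda)$. Hence, in $L^p(X)$,
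\[
u_\Lambda(x)=\Lambda^{\frac{n+1}2}J(x)^{-1/2}\chi(|x|-t)\,h\big(\Lambda(t-|x|)\big)+o(\Lambda^\varkappa).
\]
Here $h$ is a multiple of the inverse Fourier transform of $(i\lambda)^{(n-1)/2}\phi(\lambda)$, so it is a nonzero function in $L^p(\R)$.

The solution on $Z$ with datum $g_\Lambda$ is the locally finite sum $\sum_{\gamma\in\Gamma}u_\Lambda(\gamma x)$. Let $\Sigma_t$ be the sphere of radius $t$ around $o$. Only finitely many spheres $\gamma\Sigma_t$, $\gamma\ne e$, meet $\Sigma_t$. Each of them meets it in a null set, since these are distinct compact connected analytic hypersurfaces. Choose a compact set $E\subset\Sigma_t$ which avoids them and carries half of the integral $\int_{\mathbb S}J(t\theta)^{1-p/2}d\theta$.

A sufficiently small neighbourhood $U$ of $E$ embeds in $Z$, and its closure avoids the spheres $\gamma\Sigma_t$, $\gamma\neq e$. The terms with $\gamma\ne e$ are then $o(\Lambda^\varkappa)$ in $L^p(U)$. Comparing with \eqref{data} for $s=s_p$ and using Lemma \ref{volume}, we obtain
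\[
\mathcal N(t)\gtrsim\liminf_{\Lambda\to\infty}\Lambda^{-\varkappa}\|u_\Lambda\|_{L^p(U)}
\gtrsim\Big(\int_{\mathbb S}J(t\theta)^{1-p/2}d\theta\Big)^{1/p}\asymp t^{-\frac{l-1}{2p'}}e^{\gamma_pt}.\qedhere
\]
\end{proof}

The same test functions show that $s_p$ cannot be replaced by a smaller number, here or in Theorem \ref{main}.

\section{Local smoothing}\label{sec-smoothing}

For $2<p<\infty$, set $\sigma_p=\max(s_p/2,\,s_p-1/p)$. It equals $s_p-1/p$ when $p\ge2(n+1)/(n-1)$.

\begin{theorem}\label{smoothing}
Let $2<p<\infty$ and $\sigma>\sigma_p$. Then for $T\ge0$
\[
\|\cos(tD)f\|_{L^p([T,T+1]\times X)}\lesssim(1+T)^{(l-1)(\frac12-\frac1p)}e^{\gamma_pT}\,\|(1-\Delta)^{\sigma/2}f\|_p .
\]
\end{theorem}

The rate $\gamma_p$ cannot be lowered, as one sees by integrating over $[T,T+1]$ and using \eqref{CS}. For bounded $T$, the theorem is due to Beltran, Hickman and Sogge \cite{BHS}. We need the form of their result which is stated in terms of wave packets.

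Identify $B(o,1)$ with the unit ball of $\R^n$. For dyadic $\Lambda\ge1$, and $\theta$ in a maximal $\Lambda^{-1/2}$-separated set of unit vectors, let $\psi_{\Lambda,\theta}$ be the usual partition of unity adapted to the sectors
\[
\{\xi:\ |\xi|\asymp\Lambda,\ |\xi/|\xi|-\theta|\lesssim\Lambda^{-1/2}\}.
\]
For $\Lambda=1$, the sector is replaced by a ball. Let $\Pi_{\Lambda,\theta}$ be the corresponding Fourier multipliers; their kernels are bounded in $L^1$. Let $(\eta_k)$ be a uniformly smooth partition of unity on $X$, subordinate to a cover by unit balls with bounded overlap. We identify each ball with $B(o,1)$ by an element of $G$, and set
\[
[g]_\sigma^p=\sum_{k,\Lambda,\theta}\Lambda^{\sigma p}\,\|\Pi_{\Lambda,\theta}(\eta_kg)\|_p^p .
\]
Then for $\sigma>\sigma_p$, every solution of the shifted wave equation satisfies
\begin{equation}\label{decoupling}
\|u\|_{L^p([0,1]\times X)}\lesssim[u(0)]_\sigma+[\partial_tu(0)]_{\sigma-1}.
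\end{equation}
For data supported in one ball, this is the local smoothing theorem of Liu, Rozendaal, Song and Yan \cite{LRSY}, with the norms written as in \cite{Ro}. It is proved there for Fourier integral operators with cinematic curvature, so the constant term of $\Delta_\rho$ plays no role. The general case follows by finite speed of propagation and bounded overlap.

\begin{lemma}\label{packets}
Let $a\in\Sy^\mu_c$, $T\ge10$ and $0<\eps<1/8$. Then for all $k,\Lambda,\theta$
\[
\|\Pi_{\Lambda,\theta}(\eta_kW_a(T)f)\|_\infty\lesssim\Lambda^{\mu+2n\eps}\,T^{\frac{l-1}2}e^{|\rho|T}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
We can assume that $\eta_k$ is supported in $B(o,1)$. For bounded $\Lambda$, the argument below applies without the angular localization, so let $\Lambda$ be large. Use Theorem \ref{kernel} with $2M-1\ge-\mu$. Convolution with $\kr_T$ maps $L^\infty$ to $C^{2M-1}$ with norm $O(e^{|\rho|T})$, so its contribution is $O(\Lambda^\mu e^{|\rho|T})$.

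For the singular part, fix $x_0\in\R^n$. We have to estimate the $L^1$ norm in $y$ of
\[
\iiint e^{i(x_0-x)\cdot\xi+i\lambda(T-d(x,y))}\,\psi_{\Lambda,\theta}(\xi)\,c(x,y,\lambda)\,dx\,d\xi\,d\lambda .
\]
The amplitude $c$ is supported where $|x|\le1$ and $|d(x,y)-T|\le3$. It equals $J^{-1/2}(1+\beta)^m$, evaluated at $(o,y)$, times a symbol of order $\mu+(n-1)/2$ which is uniformly smooth in $x$. By Lemma \ref{regularity}, the derivatives of $d(\cdot,y)$ are uniformly bounded as well.

Call a term negligible if it is $O(\Lambda^{-N}J^{-1/2}(1+\beta)^m)$ for every $N$. By Lemma \ref{volume}, the $L^1$ norm of such a term is $O(\Lambda^{-N}e^{|\rho|T})$. Integrating by parts in $x$ and then in $\xi$, we can localize smoothly to $|\lambda|\asymp\Lambda$ and to $|x-x_0|\le\Lambda^{-1/2+\eps}$, up to negligible terms.

Suppose that at some such $x$ the angle between $\partial_xd(x,y)$ and the line $\R\theta$ exceeds $\Lambda^{-1/2+2\eps}$. Then the gradient of the phase in $x$ is $\gtrsim\Lambda^{1/2+2\eps}$ on the whole support of the amplitude. Its higher derivatives are $O(\Lambda)$, and each derivative of the amplitude costs at most $\Lambda^{1/2-\eps}$. Each integration by parts in $x$ gains therefore $\Lambda^{-3\eps}$, and the term is negligible.

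For the remaining $y$, we carry out the integrations in $\xi$ and $\lambda$. The result is bounded by a constant times
\[
\int_{|x-x_0|\le\Lambda^{-1/2+\eps}}|\check\psi_{\Lambda,\theta}(x_0-x)|\;\Lambda^{\mu+\frac{n+1}2}\,\frac{[J^{-1/2}(1+\beta)^m](x,y)}{(1+\Lambda|d(x,y)-T|)^2}\,dx ,
\]
where $|x|\le1$ and $|d(x,y)-T|\le3$. For each $x$, these $y$ lie in a double cone with vertex $x$ and aperture $O(\Lambda^{-1/2+2\eps})$. We integrate in $y$ in polar coordinates centered at $x$. By the second estimate of Lemma \ref{volume}, we get at most a constant times
\[
\Lambda^{\mu+\frac{n-1}2}\,\Lambda^{(n-1)(-\frac12+2\eps)}\,T^{\frac{l-1}2}e^{|\rho|T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothing}]
By \cite{BHS}, we can assume that $T\ge10$. Let $a\in\Sy_c^\mu$. Since $W_a(T)$ is uniformly bounded from $L^2(X)$ to the Sobolev space $H^{-\mu}(X)$, almost orthogonality gives
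\[
\sum_{k,\theta}\|\Pi_{\Lambda,\theta}(\eta_kW_a(T)f)\|_2^2\lesssim\Lambda^{2\mu}\|f\|_2^2 .
\]
We interpolate this with Lemma \ref{packets}, take $\eps$ small and sum over $\Lambda$. For every $\sigma'<-\mu$, we obtain
\begin{equation}\label{transfer}
[W_a(T)f]_{\sigma'}\lesssim T^{(l-1)(\frac12-\frac1p)}e^{\gamma_pT}\|f\|_p .
\end{equation}

Now decompose $(1-\Delta)^{-\sigma/2}\cos(tD)$ as in \eqref{pieces}. The terms with $k\ne0$ are estimated at each fixed time by Theorem \ref{main}. The remaining term gives a solution $u(t)=W_{a_0}(t)f$, where $a_0\in\Sy_c^{-\sigma}$, and $\partial_tu(t)=W_{i\lambda a_0}(t)f$. Apply \eqref{decoupling} to $u(T+\cdot)$ with an exponent $\sigma'\in(\sigma_p,\sigma)$, and bound the data by \eqref{transfer}.
\end{proof}

\section{Estimates for the distinguished Laplacian}\label{sec-dist}

Let $\delta_S$ be the modular function of $S$. After the inversion $x\mapsto x^{-1}$, the distinguished Laplacian of \cite[Section 2.3]{KS} is the operator
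\[
\mathcal L=\delta_S^{1/2}\,\Delta_\rho\,\delta_S^{-1/2},
\]
acting in the spaces $L^p(S)$ of the right Haar measure $\delta_S^{-1}dx$. Let $\kappa\ge0$ be a $K$-invariant kernel. Conjugated by $\delta_S^{1/2}$, the corresponding operator has norm $\int_X\kappa\,\varphi_0$ on $L^1(S)$ and on $L^\infty(S)$. Here $\varphi_0$ is the elementary spherical function at $0$, and $\varphi_0(x)\lesssim(1+|x|)^me^{-\rho(x^+)}$.

\begin{theorem}\label{dist}
There is an exponent $m$, depending on $G$ only, such that for $1<p<\infty$
\[
\big\|(1+\mathcal L)^{-s_p/2}\cos(t\sqrt{\mathcal L})\big\|_{L^p(S)\to L^p(S)}\lesssim(1+|t|)^m .
\]
For $p=1$, the same estimate holds from $L^1(S)$ to $L^{1,\infty}(S)$.
\end{theorem}

\begin{proof}
We repeat the proof of Proposition \ref{endpoint} for the conjugated operators. The function $\delta_S$ is a character, so standard operators remain standard, and the estimates for $|t|\le10$ are unchanged. For $t\ge10$, the $L^1$ norms of the majorants are replaced by their integrals against $\varphi_0$.

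For the majorants of $A_k$, $R$ and $\ks_t$, these integrals grow polynomially, because $J^{1/2}\varphi_0$ does. By Theorem \ref{kernel}(2),
\[
\int_X|\kr_t|\,\varphi_0\le\|\kr_t\|_2\,\|\varphi_0\|_{L^2(B(o,t+3))}\lesssim t^m .
\]
Thus Proposition \ref{endpoint} holds for $\mathcal L$, with $(1+|t|)^m$ in place of $e^{|\rho||t|}$. It holds for all $a\in\Sy_0^\mu$, since the seminorms in \eqref{pieces} decrease faster than any power of $k$. This gives the weak type estimate. The $L^p$ estimates follow by duality from \eqref{interp}, applied with the weight $\delta_S^{-1}$ to the family $(1+\mathcal L)^{-\zeta(n-1)/4}\cos(t\sqrt{\mathcal L})$.
\end{proof}

\end{document}
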